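\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corol}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\Size}{\mathit{Size}}
\newcommand{\Sym}{\mathrm{Sym}}
\begin{document}
\title{Counting solutions in the equation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biskup, Paredaens, Schwentick and Van den Bussche proved that the parity
query cannot be expressed by relational algebra equations with flat
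variables and polynomially many solutions. We determine how many
solutions are needed. When equations are nested $d$ deep, the optimal
bound on $n$ elements is $2^{\Theta(n\log^{(d)}n)}$, where $\log^{(d)}$
is the $d$-fold iterated logarithm. Over monadic schemas, only
first-order queries are expressible below this bound, and all
polynomial-time Boolean queries are expressible at it.
\end{abstract}

\section{Introduction}

Imagine that we must decide whether a set of $n$ elements has even
cardinality, and that our tools are the relational algebra and a device
that lists all solutions of an equation. We could ask the device for all
perfect matchings on the set, and see whether the list is empty. This
list may have roughly $n^{n/2}$ entries. How much shorter can the lists
be made?

The device is the solution operator of Biskup, Paredaens, Schwentick and
Van den Bussche \cite{bpsv}, who added it to the nested relational
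algebra to obtain the \emph{equation algebra}. Their main result is that
parity cannot be expressed if all equations are \emph{sparse}, that is,
have flat variables and polynomially many solutions. More generally,
sparse equations add nothing to the relational algebra over monadic
schemas. This extended an observation of Kolaitis \cite{kolaitis} on
equations with a unique solution, and we know of no later improvement.

In this paper we close the gap between these two bounds. The answer
depends on the depth $d$ to which equations are nested. Keeping the
variables flat, we show that parity can be expressed with
\[ 2^{O(n\log^{(d)}n)} \]
solutions per equation, and cannot be expressed with
$2^{o(n\log^{(d)}n)}$. The lower bound is thus reached for infinitely
many $n$. For \emph{all} large $n$ we prove the lower bound
$2^{\Omega(n\log^{(d+1)}n)}$, and we show that this, too, is optimal.
Consequently, if the depth is not prescribed, $f(n)$ solutions suffice
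for parity precisely when $f(n)\geq 2^{n\log^{(d)}n}$ for some $d$ and
all large $n$. Not even $2^{n\log^*n}$ solutions are enough.

The same bound governs other queries on monadic databases. At depth $d$,
equations with $2^{o(n\log^{(d)}n)}$ solutions express only first-order
queries, while equations with $2^{O(n\log^{(d)}n)}$ solutions express
every Boolean query computable in polynomial time.

Several related lower bounds are known. For the powerset algebra, Suciu
and Paredaens \cite{sp} excluded polynomial space for parity, and Van den
Bussche \cite{vdb} and Wong \cite{wong} proved dichotomies between
powerset-free queries and exponential space. Parity also lies outside
choiceless polynomial time \cite{bgs} and choiceless polynomial space
\cite{fs}. The last two results, like that of \cite{bpsv}, use the fact
that an object with few isomorphic copies is symmetric outside a small
set. Such support theorems extend to $2^{o(n)}$ copies \cite{dw}. They
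cannot reach our range, since half of the domain, viewed as a unary
relation, has fewer than $2^n$ copies and no small support.

Instead of supports we use \emph{twins}, elements that can be exchanged
without changing the database. Adding twins to a structure is a known
technique in first-order definability \cite{pv}. Twins also explain why
the number of labelled structures in a hereditary class jumps from
exponential to $n^{(1/2-o(1))n}$, as shown by Balogh, Bollob\'as and
Weinreich \cite{bbw} for graphs and by Laskowski and Terry \cite{lt} in
general. Our only group theory is an adaptation of the proof of Bochert's
theorem \cite[Section~3.3]{dm}, a theorem already used in \cite{bpsv}.

The jump just mentioned suggests that matchings are essentially optimal,
and at depth one they are. What changes at greater depth is that an
equation can examine candidates that it does not keep. It can try all
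linear orders on all subsets, and use inner equations to reject the
orders that are too long. Counting with an ordered subset goes back at
least to \cite{bgs}; the difficulty here is to keep the inner equations
small on the rejected candidates as well.

Section~\ref{secprelim} fixes the language and the complexity measure.
Section~\ref{seccount} contains the upper bounds. Section~\ref{sectwins}
develops the properties of twins, and Section~\ref{seclower} applies them
to obtain the lower bounds and the main result,
Proposition~\ref{propmain}.

\section{Preliminaries} \label{secprelim}

We work in the setting of \cite{bpsv}. A database has a nonempty finite
domain $D$, whose members we call its \emph{elements}. The nested
relational algebra builds expressions from relation names and $D$ by
union, difference, product, projection, equality selection, nesting and
unnesting. Nesting on some columns appends to each tuple the set of all
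values taken in those columns by tuples that agree with it elsewhere.
Unnesting appends to each tuple, in all possible ways, a member of one of
its set-valued components. The equation algebra adds expressions
\[ \{(X_1,\dots,X_p)\mid e_1=e_2\}, \]
which we simply call \emph{equations}. They bind the variables $X_i$, and
$e_1$ and $e_2$ may contain further equations. On a database $B$, the
value is the set of all \emph{solutions}: the tuples $A$ of relations
over $D$ for which the \emph{body} $e_1=e_2$ holds in the expansion
$(B,A)$.

Except in Remark~\ref{remnonflat}, all relation names, free or bound, are
\emph{flat}: they denote ordinary relations over $D$. Intermediate
results may be nested. Boolean queries are expressed by
\emph{conditions} $e\neq\emptyset$. Every body can be written as a
condition, and every condition as a body \cite[Section~3]{bpsv}.

A schema $\cal S$ is \emph{monadic} if its relation names are unary. They
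then divide the domain into $2^{|{\cal S}|}$ possibly empty \emph{cells}.
The \emph{parity query}, over the empty schema, asks whether $|D|$ is
even.

\begin{definition}
The \emph{depth} of an expression or condition $e$ is the maximal number
of equations nested inside one another in $e$. We write $\sol_e(n)$ for
the least positive integer that bounds the number of solutions of every
equation occurring in $e$, on every database with at most $n$ elements
over the free names of that equation.
\end{definition}

Thus $e$ is sparse exactly when $\sol_e$ is polynomially bounded. As in
\cite{bpsv}, the bound on an inner equation applies to all values of the
outer variables, whether or not these form a solution.

\begin{example} \label{exmatch}
The equation stating that $X$ is the symmetric edge relation of a perfect
matching on $D$ gives a condition $\varphi$ of depth one for parity, with
$\sol_\varphi(n)\leq n^{n/2}$. \qed
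\end{example}

Logarithms are binary. We put $\ell_0(n)=n$ and
$\ell_{j+1}(n)=\log\ell_j(n)$, always taking $n$ large enough for these
to be defined, and we put $[k]=\{0,\dots,k-1\}$. Constants in asymptotic
notation may depend on the expression and the schema.

It is convenient to replace the algebra by logic. Given equations
$E_1,\dots,E_p$ and a database $B$ containing their free names, let $B^*$
be the following many-sorted structure. It has the sort $D$, carrying the
relations of $B$, and for each $E_i$ a sort consisting of the solutions
of $E_i$ on $B$. For each variable $X$ of $E_i$ it has the relation
$\{(A,\bar x)\mid \bar x\in X^A\}$. The next lemma is a form of the
theorem of Paredaens and Van Gucht \cite{pvg}; see also \cite{vdb}.

\begin{lemma} \label{lemlogic}
The conditions whose outermost equations are among $E_1,\dots,E_p$
express exactly the first-order properties of $B^*$.
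\end{lemma}
\begin{proof}
A first-order formula is translated into the algebra in the usual way,
with a block of columns for each variable ranging over solutions. The
membership relations are obtained by unnesting.

For the converse, define \emph{terms} by induction on their type. A term
for an element is a variable of sort $D$. A term for a relation is a
finite union of sets $\{(t_1,\dots,t_k)\mid \bar y:\psi\}$, where the
$t_i$ are terms and $\bar y$ ranges over the tuples of $B^*$ satisfying
the first-order formula $\psi$. Terms may have free variables. By
induction on the type, inclusion and equality of terms are first-order
expressible.

Relation names, $D$ and the $E_i$ are denoted by closed terms, and each
algebra operator preserves this property. For union, product and
projection this is immediate. Selection and difference add a conjunct to
$\psi$, built from equalities of terms. Nesting appends a term, defined
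by such equalities. Unnesting merges the comprehension of a component
with the outer one. Finally, nonemptiness of a term is first-order.
\end{proof}

\section{Equations that count} \label{seccount}

Fix a depth $d\geq1$, a large constant $m_0$, and finitely many families
of relations on $[m]$ that are computable in time polynomial in $m$. A
\emph{ruler} of length $m\geq m_0$ consists of a linear order on $m$
elements of $D$, which we identify with $[m]$, together with these
relations and the computation table of a fixed deterministic machine
producing them. By the standard encoding from the proof of Fagin's
theorem \cite{ef}, being a ruler is a first-order property of a tuple $Z$
of relations, and the order determines the rest of $Z$. So $n$ elements
carry at most $n^m$ rulers of length $m$. We code numbers below $m^2$ by
pairs, and include in the ruler all arithmetic used below.

With a length $m$ we associate the numbers
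\begin{align*}
\lambda_1&=\lceil\log m\rceil, &
\lambda_{j+1}&=\lceil\log\lambda_j\rceil \quad (j\geq1),\\
k_0&=\lfloor m/\lambda_1\rfloor, & k_j&=\lambda_j^2 \quad (j\geq1),\\
s_0&=1, & s_{j+1}&=k_js_j \quad (j\geq0).
\end{align*}
Only indices up to $d+1$ will occur. For $m_0$ large we have
$\lambda_j\geq2$, $k_j\lambda_{j+1}\leq m$, $s_j<m^2$ and $s_2\geq2m$.
Moreover $\lambda_j=\ell_j(m)+O(1)$, $s_2=\Theta(m\log m)$, and
\begin{equation} \label{eqmaps}
k_j^{\,s_{j+1}}\leq 4^{\lambda_{j+1}s_{j+1}}.
\end{equation}
To split a number $x$ into portions of size at most $s_j$, put
\[ x_{i,j}=\min\bigl(s_j,\max(0,x-is_j)\bigr). \]
If $x\leq ks_j$, then $\sum_{i<k}x_{i,j}=x$.

We will measure a set of size at most $s_{j+1}$ by dividing it into $k_j$
sets of size at most $s_j$. By (\ref{eqmaps}), this is cheap provided the
number $n$ of elements is at least $\lambda_{j+1}s_{j+1}$. For $j=0$ the
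ruler itself guarantees this. For larger $j$ we demand evidence.

\begin{definition}
For a given ruler and $j\geq1$, a \emph{$j$-certificate} is a partial
function from $D$ to $[k_j\lambda_{j+1}]$ such that the preimage of each
of these $k_j\lambda_{j+1}$ values has exactly $s_j$ elements.
\end{definition}

A $j$-certificate exists if and only if $n\geq\lambda_{j+1}s_{j+1}$. It
can be checked by measuring sets of size $s_j$ only, which avoids
circularity.

\begin{lemma} \label{lemcount}
For $1\leq j\leq d$ there is an equation $C_j$ of depth $j$, with free
names $Z,G_1,\dots,G_{j-1}$, and with variables $P$, $x$, $F$ for a set,
a number and a function, such that:
\begin{enumerate}
\item $C_j$ has no solution unless $Z$ is a ruler and each $G_i$ is an
$i$-certificate;
\item if they are, a pair $(P,x)$ occurs in a solution if and only if
$x=|P|\leq s_j$;
\item $\sol_{C_j}(n)\leq 8^n$.
\end{enumerate}
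\end{lemma}
\begin{proof}
The number $x$ is stored as a binary relation holding one pair. Let
$\Size_0(P,x)$ be the first-order statement $x=|P|\leq1$. Once $C_j$ is
defined, let $\Size_j(P,x)$ say that $(P,x)$ occurs in a solution of
$C_j$. For $j\geq0$, the body of $C_{j+1}$ requires that
\begin{itemize}
\item $Z$ is a ruler;
\item for $1\leq i\leq j$, $G_i$ is a partial function from $D$ to
$[k_i\lambda_{i+1}]$, and $\Size_i(G_i^{-1}(v),s_i)$ holds for all
$v\in[k_i\lambda_{i+1}]$;
\item $x\leq s_{j+1}$, $F$ is a function from $P$ to $[k_j]$, and
$\Size_j(F^{-1}(i),x_{i,j})$ holds for all $i\in[k_j]$.
\end{itemize}
Up to renaming bound variables, Lemma~\ref{lemlogic} makes this a
condition of depth $j$. Properties 1 and 2 follow by induction.

Suppose $C_{j+1}$ has a solution on $n$ elements. Then
$n\geq\lambda_{j+1}s_{j+1}$, because of the ruler if $j=0$, and because
of $G_j$ otherwise. There are at most $2^n$ choices for $P$, which
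determines $x$, and by (\ref{eqmaps}) at most $4^n$ choices for $F$. This
gives property 3.
\end{proof}

It remains to produce a ruler and certificates of the right size.

\begin{proposition} \label{propupper}
Let $Q$ be a polynomial-time Boolean query over a monadic schema. For
every $d\geq2$ and $\varepsilon>0$, some condition $\varphi$ of depth $d$
expresses $Q$ and satisfies
$\log\sol_\varphi(n)\leq\varepsilon n\ell_d(n)$ for all large $n$. At
depth one, $Q$ is expressible with $\sol_\varphi(n)\leq n!$.
\end{proposition}
\begin{proof}
At depth one, solve for a linear order on $D$ and the accepting
computation of a deterministic machine for $Q$ on the ordered database.

Let $d\geq2$. Choose an integer $q>2/\varepsilon$ and put
$\kappa=\lceil k_{d-1}^{1/q}\rceil$. The \emph{colouring equation}, with
free names $Z$ and variable $F$, states that $Z$ is a ruler and $F$ is a
function from $D$ to $[\kappa]$. Since $m\leq n$, the logarithm of its
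number of solutions is at most $(2/q)\,n\ell_d(n)+O(n)$.

Any $q$ solutions of this equation together form a function from $D$ to
$[\kappa^q]$, and every such function arises in this way. Let
$\Size'(P,x)$ say that $x\leq s_d$ and that there are $q$ solutions whose
combined function $F$ satisfies
\[ \Size_{d-1}\bigl(P\cap F^{-1}(i),\,x_{i,d-1}\bigr)
\quad\text{for all } i\in[\kappa^q]. \]
This has depth $d-1$. Since $\kappa^q\geq k_{d-1}$, in the presence of a
ruler and certificates it says that $x=|P|\leq s_d$.

Now let $W$ be the equation whose variables are $Z$,
$G_1,\dots,G_{d-2}$, and a number $y_\alpha$ for each cell $\alpha$, and
whose body requires that
\begin{itemize}
\item $Z$ is a ruler and each $G_j$ is a $j$-certificate, checked as in
Lemma~\ref{lemcount};
\item $\Size'(\alpha,y_\alpha)$ holds for every cell $\alpha$;
\item $s_d/2<\sum_\alpha y_\alpha\leq s_d$, and $Q$ holds of databases
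with cell sizes $y_\alpha$.
\end{itemize}
The last item is a polynomial-time relation, which we include in the
ruler. So $W$ has depth $d$, and if it has a solution then $Q$ holds.

Conversely, let $Q$ hold on a database with $n$ elements, $n$ large. We
have $s_d(m)\to\infty$ and $s_d(m+1)/s_d(m)\to1$. Hence some length $m$
satisfies $s_d/2<n\leq s_d$. A ruler of that length exists, because
$m\leq s_2/2<n$. The certificates exist, because for $j\leq d-2$,
\[ \lambda_{j+1}s_{j+1}=s_{j+2}/\lambda_{j+1}\leq s_d/2<n. \]
So $W$ has a solution. Adding a first-order disjunct for the finitely
many small databases, we obtain a condition $\varphi$ for $Q$.

We still have to count the solutions of $W$. In any solution,
$s_2\leq s_d<2n$, so $m=O(n/\log n)$. This leaves $2^{O(n)}$ rulers. As
$k_j\lambda_{j+1}\leq\lambda_j^3$, the number of choices for $G_j$ is at
most
\[ 2^n(\lambda_j^3)^{\lambda_{j+1}s_{j+1}}
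\leq 2^n\,8^{\lambda_{j+1}^2s_{j+1}}
=2^n\,8^{s_{j+2}}\leq 2^n\,8^{2n}. \]
The $y_\alpha$ are determined. Thus all equations other than the
colouring equation have $2^{O(n)}$ solutions, and the bound follows.
\end{proof}

If we only want to be economical for selected $n$, we can save one more
logarithm.

\begin{proposition} \label{propsometimes}
For every $d\geq1$, some condition $\varphi$ of depth $d$ expresses
parity and satisfies $\log\sol_\varphi(n)=O(n\ell_{d+1}(n))$ along an
infinite set of $n$.
\end{proposition}
\begin{proof}
Let $M=\{m_0,2^{m_0},2^{2^{m_0}},\dots\}$, and for $m\in M$ let $I_m$ be
the interval from $m$ to $s_{d+1}(m)/2$. Modify $C_1,\dots,C_d$ by
omitting the certificates and admitting only rulers with length in $M$.
They still measure sets correctly. Also make $Z$ a variable of $C_d$.

Let $E$ be the equation in $Z$ and $F$ stating that $Z$ is a ruler with
length in $M$ and $F$ is a function from $D$ to $[k_d]$. Let $\varphi_1$
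say that, for some solution of $E$, each set $F^{-1}(i)$ occurs with an
even $x$ in a solution of $C_d$. This implies that $|D|$ is even. It
holds whenever $|D|$ is even and lies in some $I_m$, since $D$ can then
be divided into $k_d$ possibly empty sets of even size at most $s_d$. Let
$\varphi_2$ say that there is a ruler on all of $D$ whose length is even
and lies in no $I_m$. Together with a first-order disjunct for
$|D|<m_0$, the condition $\varphi_1\vee\varphi_2$ expresses parity.

Take $m\in M$ and $n=\lfloor s_{d+1}(m)/2\rfloor$, so that $n<m^2$ and
$n=\Omega(m\log m)$. On at most $n$ elements, every ruler admitted by any
of our equations has length at most $m$. There are at most
$mn^m=2^{O(n)}$ such rulers. For each of them with length in $M$, and
each $j<d$, we have $\lambda_{j+1}s_{j+1}\leq s_{d+1}\leq2n+1$. By
(\ref{eqmaps}), each $C_j$ therefore has $2^{O(n)}$ solutions. Finally,
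$E$ has at most $2^{O(n)}k_d(m)^n$ solutions, and
$\log k_d(m)=O(\ell_{d+1}(n))$.
\end{proof}

\section{Twins} \label{sectwins}

In this section schemas are arbitrary flat schemas, and $r\geq1$ bounds
the arities of all relation names in use. We write $B-a$ for the
restriction of $B$ to $D-\{a\}$, and likewise for solutions.

\begin{definition}
Elements $a$ and $b$ are \emph{twins} in $B$ if $a=b$ or the
transposition $(a\;b)$ is an automorphism of $B$.
\end{definition}

This is an equivalence relation. A \emph{set of twins} is a subset $T$ of
one twin class; equivalently, $\Sym(T)$ consists of automorphisms. Here
permutations of a subset are extended by the identity. The twin classes
of $(B,A)$ refine those of $B$. In a monadic database, the twin classes
are the nonempty cells.

\begin{lemma} \label{lemclone}
\begin{enumerate}
\item Let $T$ be a set of at least $r$ twins in $B$, and let $a$ be a new
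element. There is exactly one database $B^+$ on $D\cup\{a\}$ with
$B^+-a=B$ in which $T\cup\{a\}$ is a set of twins.
\item If the twin class of $a$ in $B$ has at least $r+3$ elements, then
elements of $B-a$ are twins in $B-a$ if and only if they are twins in
$B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every tuple of length at most $r$ over $D\cup\{a\}$ can be moved into $D$
by $\Sym(T\cup\{a\})$. Two tuples over $D$ in the same orbit of this
group are in the same orbit of $\Sym(T)$. So each relation of $B$ has
exactly one invariant extension, which proves the first part.

In the second part, twins in $B$ clearly remain twins in $B-a$. Let $b$
and $c$ be twins in $B-a$, and let $\bar x$ be a tuple of length at most
$r$ containing $a$. Choose a twin $a'$ of $a$ outside $\bar x$ and
different from $b$ and $c$. The automorphism $(a\;a')$ moves $\bar x$
into $B-a$ and commutes with $(b\;c)$. Hence $\bar x$ and its image under
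$(b\;c)$ belong to the same relations.
\end{proof}

We say that $B^+$ arises by \emph{cloning} in $T$. By uniqueness, cloning
commutes with forgetting relations, and cloning in a subset of $T$ with
at least $r$ elements gives the same result as cloning in $T$.

A database with small twin classes has many isomorphic copies:

\begin{lemma} \label{lemorbit}
Let $t\geq r+3$, and let $U$ be a set of $u\geq1$ elements of $B$, no
more than $t$ of which lie in any one twin class. Then $B$ has at least
$(u/16t)^{u/2}$ distinct images under $\Sym(U)$.
\end{lemma}
\begin{proof}
We may assume that $t$ is an integer and that $u>16t$. Let $H$ be the
group of automorphisms of $B$ that lie in $\Sym(U)$. Join two points of
$U$ if some $3$-cycle in $H$ moves both, and consider the connected
components. As $3$-cycles with connected supports generate the
alternating group, $H$ contains all even permutations of each component.
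If a component has at least $r+2$ points, each of its transpositions
agrees with one of its even permutations on any given $r$-tuple, so the
component is a set of twins. Hence all components have at most $t$
points.

List $U$ component by component, and deal the points cyclically into sets
$U_1,\dots,U_t$. Each $U_i$ has at most $2u/t$ points and meets each
component at most once. Put $\Gamma=\prod_i\Sym(U_i)$ and
$L=H\cap\Gamma$. Then $L$ contains no $3$-cycle.

We now follow Bochert. A \emph{base} is a subset of $U$ that is fixed
pointwise by no member of $L$ except the identity. Let $\Delta$ be a base
of minimum size, and suppose $|\Delta|>u/2$. Then $U-\Delta$ is not a
base, so some $g\neq1$ in $L$ moves only points of $\Delta$. Let $x$ be
such a moved point. Since $\Delta-\{x\}$ is not a base either, some
$g'\neq1$ in $L$ fixes it pointwise, and $g'$ must move $x$. The supports
of $g$ and $g'$ meet exactly in $x$, so their commutator is a $3$-cycle,
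a contradiction.

Thus $|\Delta|\leq u/2$. A member of $L$ is determined by its values on
$\Delta$, whence $|L|\leq(2u/t)^{u/2}$. From $v!\geq(v/e)^v$ and the
convexity of $v\log v$ we get $|\Gamma|\geq(u/et)^u$. The number of
images under $\Gamma$ is therefore
\[ |\Gamma|/|L|\geq\bigl(u/2e^2t\bigr)^{u/2}\geq(u/16t)^{u/2}. \qedhere \]
\end{proof}

We next measure how far a condition can count twins.

\begin{definition}
Let $t\geq r+3$. A condition has \emph{threshold $t$ up to $N$} if it has
the same truth value on $B$ and on $B-a$ whenever $B$ has at most $N$
elements and the twin class of $a$ has more than $t$ elements.
\end{definition}

\begin{lemma} \label{lemgame}
For every condition $\varphi$ there is a constant $q$ with the following
property. Let $t\geq r+3$, $k\geq1$ and $u\geq0$, and suppose that for
each outermost equation $E$ of $\varphi$:
\begin{enumerate}
\item[(i)] the body of $E$ has threshold $t$ up to $N$;
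\item[(ii)] if $B$ has at most $N$ elements and $A$ is a solution of $E$
on $B$, then each twin class of $B$ is covered by at most $k$ twin
classes of $(B,A)$ and at most $u$ further elements.
\end{enumerate}
Then $\varphi$ has threshold $(k+1)^q(t+u+1)$ up to $N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemlogic}, $\varphi$ is a first-order sentence about $B^*$.
Let $q$ be its quantifier rank. Put $w_0=t$ and $w_{i+1}=kw_i+u+1$, so
that $w_q\leq(k+1)^q(t+u+1)$. It suffices to prove the following.

\begin{claim}
Let $B$ have at most $N$ elements, let $\bar A$ be a tuple of solutions
on $B$, and let $\bar b$ be a tuple of elements. Let $T$ be a set of more
than $w_i$ twins in $(B,\bar A)$, disjoint from $\bar b$, and let
$a\in T$. Then for every formula $\psi$ of quantifier rank at most $i$,
\[ B^*\models\psi(\bar A,\bar b)
\quad\Longleftrightarrow\quad
(B-a)^*\models\psi(\bar A-a,\bar b). \]
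\end{claim}

The right-hand side makes sense, since by (i) the members of $\bar A-a$
are solutions on $B-a$. Its truth does not depend on the choice of
$a\in T$, since $\Sym(T)$ fixes $B$, $\bar A$ and $\bar b$. We use
induction on $\psi$. Equality of two solutions is preserved in both
directions by the uniqueness in Lemma~\ref{lemclone}. The other atomic
formulas and the Boolean connectives are immediate.

Consider an existential quantifier over elements. If $b$ is a witness on
the left, choose $a\in T-\{b\}$. If $b$ is a witness on the right, then
already $a\neq b$. In both cases the induction hypothesis applies to
$T-\{b\}$, which has more than $w_{i-1}$ elements.

Consider an existential quantifier over solutions, and let $A$ be a
witness on the left. By (ii), $T$ contains a set $T'$ of at least
$(|T|-u)/k>w_{i-1}$ twins in $(B,A)$. They are also twins in
$(B,\bar A,A)$. Choosing $a\in T'$, the induction hypothesis shows that
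$A-a$ is a witness on the right.

Conversely, let $A$ be a witness on the right. By (ii) for $B-a$, the set
$T-\{a\}$ contains a set $T'$ of at least $(|T|-1-u)/k>w_{i-1}$ twins in
$(B-a,\bar A-a,A)$. Add $a$ to this database by cloning in $T'$. By
uniqueness the result has the form $(B,\bar A,A^+)$. By (i), $A^+$ is a
solution on $B$. The induction hypothesis, applied to $T'\cup\{a\}$,
shows that it is a witness on the left.
\end{proof}

\section{Few solutions versus parity} \label{seclower}

We first show that, with few solutions, each level of nesting gains only
one logarithm. This holds over every flat schema. The parameter $n$ below
need not be the size of the database.

\begin{proposition} \label{propthreshold}
For every condition $\varphi$ of depth at most $j$ there is a constant
$c\geq1$ such that, for all large $n$, all $N\geq1$ and all real
$K\geq2$: if $\sol_\varphi(N+jn)\leq K^n$, then $\varphi$ has threshold
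\[ K^c\,n/\ell_j(n) \]
up to $N$.
\end{proposition}
\begin{proof}
For $j=0$ there are no equations, and Lemma~\ref{lemgame} gives a
constant threshold, which is at most $2^c$ for suitable $c$.

Let $\varphi$ have depth at most $j+1$, and let
$\sol_\varphi(N+(j+1)n)\leq K^n$. Write $\ell=\ell_j(n)$. By induction,
the bodies of the outermost equations have a common threshold
$t=K^cn/\ell$ up to $N+n$. To verify (ii) of Lemma~\ref{lemgame}, let $B$
have at most $N$ elements, let $T$ be a twin class of $B$, and let $A$ be
a solution of an outermost equation. Call a twin class of $(B,A)$ inside
$T$ \emph{large} if it has more than $t$ elements.

Suppose there are $k$ large classes. Add $n$ fixed new elements to
$(B,A)$ one by one, each by cloning in a large class of our choice. All
$k^n$ sequences of choices extend $B$ to the same database $B'$. Each
extends $A$ to a solution on $B'$, by the threshold of the body. These
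solutions are distinct: by Lemma~\ref{lemclone} the large classes never
merge, so the choices can be read off from the twin relation. Hence
$k^n\leq K^n$, that is, $k\leq K$.

Let $U$ consist of the elements of $T$ outside the large classes, and let
$u=|U|$. The permutations of $U$ fix $B$, so they map solutions to
solutions. If $u>16t\sqrt\ell$, Lemma~\ref{lemorbit} applied to $(B,A)$
gives $\ell^{\,u/4}\leq K^n$. Hence
\[ u\leq\max\Bigl(\frac{16K^cn}{\sqrt\ell},\,
\frac{4n\log K}{\log\ell}\Bigr)
\leq\frac{16K^cn}{\ell_{j+1}(n)} \]
for large $n$. Lemma~\ref{lemgame} now yields the threshold
\[ (K+1)^q\cdot\frac{18K^cn}{\ell_{j+1}(n)}
\leq\frac{K^{c+2q+5}\,n}{\ell_{j+1}(n)}. \qedhere \]
\end{proof}

Already for sparse equations this extends the result of \cite{bpsv}
beyond monadic schemas:

\begin{corol}
Over any flat schema, a sparse condition of depth $d$ has threshold
$O(\log N/\ell_{d+1}(N))$ up to $N$.
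\end{corol}
\begin{proof}
Take $n=\lceil\log N\rceil$ and a sufficiently large constant $K$.
\end{proof}

Over a monadic schema we can treat the outermost equations more
efficiently, by shrinking their solutions instead of enlarging them.

\begin{proposition} \label{propcollapse}
Let $e$ be an expression of depth at most $d\geq1$ over a monadic schema,
with $\log\sol_e(n)=o(n\ell_d(n))$. Then the condition $e\neq\emptyset$
is first-order. If $e$ has flat output, then $e$ is equivalent to a
relational algebra expression.
\end{proposition}
\begin{proof}
Let $h$ be the number of cells. Put $K=\max(2,\sol_e(dn)^{1/n})$. Then
$\log K=o(\ell_d(n))$, that is, $K=\ell_{d-1}(n)^{o(1)}$. Apply
Proposition~\ref{propthreshold} with $j=d-1$ and $N=n$. For large $n$,
the bodies of the outermost equations have threshold
\[ t(n)=n\big/\sqrt{\ell_{d-1}(n)} \]
up to $n$.

Let $A$ be a solution of an outermost equation on a database $B$ with $n$
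elements. Suppose that no twin class of $(B,A)$ has more than $t(n)$
elements. Applying Lemma~\ref{lemorbit} to a largest cell $U$ of $B$, we
find, for large $n$, at least
\[ \Bigl(\sqrt{\ell_{d-1}(n)}\big/16h\Bigr)^{n/2h}
=2^{\Omega(n\ell_d(n))} \]
solutions on $B$, contrary to the hypothesis. So there is a constant
$n_1$ such that, whenever $n>n_1$, some twin class of $(B,A)$ has more
than $t(n)\geq r+3$ elements.

Delete an element from that class. By the threshold we obtain a solution
on a database with $n-1$ elements, and by Lemma~\ref{lemclone} the number
of twin classes is unchanged. Repeating this, we arrive at $n_1$
elements. It follows that for \emph{every} solution $A$ on \emph{every}
$B$, the expansion $(B,A)$ has at most $n_1$ twin classes.

We can thus use Lemma~\ref{lemgame} with $k=n_1$ and $u=0$. It shows that
$e\neq\emptyset$ has threshold $O(t(n))=o(n)$ up to $n$. A largest cell
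has at least $n/h$ elements. So there is a constant $n_2$ such that, as
long as a largest cell has more than $n_2$ elements, deleting one of them
does not affect the condition. The condition therefore depends only on
the cell sizes truncated at $n_2$, and is first-order.

If $e$ has flat output of arity $p$, apply this to
$e\cap(P_1\times\dots\times P_p)\neq\emptyset$, with new unary names
$P_i$. In the resulting sentence, replace each atom $P_i(y)$ by $y=x_i$.
This gives a first-order formula in $x_1,\dots,x_p$ defining $e$.
\end{proof}

We can now answer the question from the Introduction.

\begin{proposition} \label{propmain}
Let $d\geq1$, and let $\varphi$ range over the conditions of depth at
most $d$ that express parity.
\begin{enumerate}
\item The quantity
\[ \limsup_{n\to\infty}\frac{\log\sol_\varphi(n)}{n\ell_d(n)} \]
is positive for every $\varphi$ and finite for some $\varphi$. For $d=1$
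its minimum is $1/2$. For $d\geq2$ it can be made arbitrarily small.
\item The quantity
\[ \liminf_{n\to\infty}\frac{\log\sol_\varphi(n)}{n\ell_{d+1}(n)} \]
is positive for every $\varphi$ and finite for some $\varphi$.
\end{enumerate}
\end{proposition}
\begin{proof}
The upper bounds are Example~\ref{exmatch} and
Propositions~\ref{propupper} and~\ref{propsometimes}. Since parity is not
first-order, Proposition~\ref{propcollapse} gives positivity in part~1.

Suppose that $d=1$ and that the upper limit is below $1/2$. The bodies
contain no equations, so they have a constant threshold $t$. By
Lemma~\ref{lemorbit} with $U=D$, a solution on $n$ elements whose twin
classes all have size at most $t$ would yield $(n/16t)^{n/2}$ solutions.
This is impossible for large $n$. The rest of the proof of
Proposition~\ref{propcollapse} now applies with $t(n)=t$, and makes
parity first-order, a contradiction.

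For part 2, apply Proposition~\ref{propthreshold} with $j=d$, $N=n$ and
\[ K=\max\bigl(2,\sol_\varphi((d+1)n)^{1/n}\bigr). \]
A set of $n$ elements is a single twin class, and deleting an element
changes its parity. So the threshold cannot be less than $n$, which means
that $K^c\geq\ell_d(n)$. For large $n$ this forces $K>2$, and hence
\[ \log\sol_\varphi((d+1)n)\geq n\ell_{d+1}(n)/c. \]
As $\sol_\varphi$ is nondecreasing, the lower limit is positive.
\end{proof}

\begin{corol}
Let $f$ be any function on the natural numbers. Parity is expressible by
a condition $\varphi$ with $\sol_\varphi(n)\leq f(n)$ for all large $n$
if and only if there is a $d$ such that $f(n)\geq2^{n\ell_d(n)}$ for all
large $n$.
\end{corol}
\begin{proof}
Sufficiency follows from Proposition~\ref{propupper}. If $\varphi$ has
depth at most $d$, part 2 of Proposition~\ref{propmain} gives
$\log f(n)\geq n\ell_{d+2}(n)$ for large $n$.
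\end{proof}

\begin{remark} \label{remnonflat}
The restriction to flat variables, which is part of the definition of
sparsity in \cite{bpsv}, cannot be dropped. Let $X$ range over families
of subsets of $D$. Require that the members of $X$ are exactly the
two-element sets and the sets obtained by adding two new elements to a
member of $X$. The unique solution is the family of nonempty even
subsets, from which parity can be read off.

The natural evaluation strategy of \cite{bpsv} tries all candidates and
stores the solutions. It handles this equation in space $2^{O(n)}$. On
the other hand, every non-flat variable has a candidate of size at least
$2^n$, and with flat variables only, Proposition~\ref{propmain} gives
more than $2^n$ solutions to store. So in the unrestricted equation
algebra, the optimal space for the natural evaluation of parity is
$2^{\Theta(n)}$. \qed
\end{remark}

\begin{remark}
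Proposition~\ref{propupper} uses the fact that a monadic database is
determined by its cell sizes. We leave open whether, for each fixed $d$,
equations with at most $2^{n\ell_d(n)}$ solutions suffice for all
polynomial-time queries over arbitrary flat schemas. \qed
\end{remark}

\end{document}
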